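# Non-iterative modal logics realise every complexity from PSPACE to 2NEXPTIME

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis proved in 1974 that every modal logic given by finitely many axioms without nested modalities is decidable. His argument gives a 2NEXPTIME bound, and later work gives PSPACE bounds under additional hypotheses. We determine, up to polynomial space, which complexities occur. Every language in 2NEXPTIME is equivalent to the satisfiability problem of a monotone logic with one unary operator and one rank-1 axiom. In particular, Lewis's bound is optimal. Whether such an axiom defines a logic in PSPACE is a $\Sigma^0_2$-complete question. We also prove the conjecture of Schröder and Pattinson that Elgesem's logic of agency is PSPACE-complete.

## 1. Introduction

A modal formula is *non-iterative* if no box lies in the scope of another. It has *rank 1* if, in addition, every occurrence of a variable lies under a box.

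Let $\mathbf E+\Gamma$ be the least set of formulas that contains $\Gamma$ and the tautologies and is closed under modus ponens, substitution, and the rule $\varphi\leftrightarrow\psi\,/\,\Box\varphi\leftrightarrow\Box\psi$. Monotone modal logic is $\mathbf M=\mathbf E+(\Box(p\wedge q)\to\Box p)$. We write $\mathrm{Sat}(\Lambda)$ for the set of $\Lambda$-consistent formulas. Formulas are written as strings, and reductions are polynomial-time many-one reductions.

### Previous results

* Lewis [1] proved the finite model property for non-iterative logics. For finite $\Gamma$, it gives $\mathrm{Sat}(\mathbf E+\Gamma)\in$ 2NEXPTIME.
* Ladner [2] proved that K and T are PSPACE-complete. Vardi [3] placed the standard neighbourhood logics in NP without the axiom C, $\Box p\wedge\Box q\to\Box(p\wedge q)$, and in PSPACE with it.
* Schröder [4] obtained generic NEXPTIME bounds under additional hypotheses. Schröder and Pattinson obtained generic PSPACE bounds from tractable resolution-closed rule sets [5] and from small one-step models [6].
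* Lellmann and Pattinson [7] gave a general proof-theoretic decision procedure, with a PSPACE bound conditional on admissibility of contraction.

These results leave open whether additional hypotheses are needed for finitely axiomatised logics. I know of no earlier finitely axiomatised non-iterative logic that was shown to lie outside PSPACE. For comparison, every consistent logic of a class of Kripke frames defined by a universal Horn formula has an NP-complete or PSPACE-complete satisfiability problem [8, 9].

### New results

Write $A\preceq L$ if $A$ is decided with oracle $L$ by a polynomial-space machine whose queries have polynomial length and whose answer is monotone in the oracle.

**Theorem 1.** For every $L\in$ 2NEXPTIME there is a rank-1 formula $\gamma$, in the language with one unary box, such that

1. $L$ reduces to $\mathrm{Sat}(\mathbf M+\gamma)$, by a reduction that produces only rank-1 formulas;
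2. $\mathrm{Sat}(\mathbf M+\gamma)\preceq L$.

The formula $\gamma$ is computable from a nondeterministic machine for $L$ and a polynomial $p$ such that the machine runs in time $2^{2^{p(n)}}$.

Together with Lewis's bound, this says that up to $\preceq$ the complexities of finitely axiomatised non-iterative logics are exactly those of the languages in 2NEXPTIME.

**Corollary 2.** For each of PSPACE, EXPTIME, NEXPTIME, coNEXPTIME, EXPSPACE, 2EXPTIME and 2NEXPTIME, there is a rank-1 formula $\gamma$ such that $\mathrm{Sat}(\mathbf M+\gamma)$ is complete for that class.

Since PSPACE $\ne$ EXPSPACE, some of these logics are unconditionally outside PSPACE. Nor can the sufficient conditions of [5, 6, 7] be extended to an effective characterisation.

**Theorem 3.** The set of rank-1 formulas $\gamma$ with $\mathrm{Sat}(\mathbf M+\gamma)\in$ PSPACE is $\Sigma^0_2$-complete. In particular, neither this set nor its complement is recursively enumerable.

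The last result concerns specific logics. Let $\mathbf{EC}=\mathbf E+\mathrm C$. Let $\mathbf{ECNT45}$, which is S5 without monotonicity, be its extension by
$$\Box\top,\qquad \Box p\to p,\qquad \Box p\to\Box\Box p,\qquad \neg\Box p\to\Box\neg\Box p.$$

**Theorem 4.** Satisfiability is PSPACE-hard for every logic between $\mathbf{EC}$ and $\mathbf{ECNT45}$. It is PSPACE-complete for Elgesem's logic of agency.

For Elgesem's logic [10], the upper bound is proved and the lower bound is conjectured in [6, §4]. Hardness in the presence of C is sometimes attributed to [3], for instance in [11], but I know of no earlier proof that dispenses with monotonicity.

### Method

The difficult half of Theorem 1 is the upper bound. Axioms that describe a computation need auxiliary predicates, and an input formula can mention those predicates. It can then ask about the contents of a computation, which may be much harder than deciding $L$.

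We prevent this by storing the computation in secret-shared form. The axioms force an accepting computation to exist, yet every locally consistent assignment of shares on a proper subset extends to the whole structure (Lemma 10). The encoding borrows additive sharing as used in private circuits [12], and Kilian's randomisation by group elements [13].

Section 3 does this for universal theories of Boolean algebras with extra relations. Section 4 simulates any such theory by one monotone box. The usual simulations between modal languages [14] nest modalities, so a different one is needed. Section 5 proves Theorem 1 and its consequences. Section 6 proves Theorem 4.

## 2. One-step problems

A *neighbourhood frame* $(W,\nu)$ has $W\neq\emptyset$ and $\nu(w)\subseteq\mathcal P(W)$ for each $w\in W$. Given a valuation, $w\models\Box\varphi$ iff the set of worlds satisfying $\varphi$ belongs to $\nu(w)$.

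**Lemma 5 (Lewis).** Let $\Gamma$ be non-iterative. Then $\varphi\in\mathrm{Sat}(\mathbf E+\Gamma)$ iff $\varphi$ is satisfiable in a frame that validates $\Gamma$ and has at most $2^{|\varphi|}$ worlds. For finite $\Gamma$ the problem is in 2NEXPTIME, and it is decidable uniformly in $\Gamma$.

*Proof.* Soundness is immediate. Conversely, let $\varphi$ be consistent. Group the maximal consistent sets by the subformulas of $\varphi$ that they contain, and let $W$ contain one set from each group.

For $Z\subseteq W$, let $\chi_Z$ be the disjunction, over $w\in Z$, of the conjunction of the subformulas and negated subformulas of $\varphi$ in $w$. Then $\chi_Z\in w$ iff $w\in Z$. The map $Z\mapsto\chi_Z$ preserves Boolean operations up to provable equivalence, and each subformula $\psi$ is provably equivalent to $\chi_{\{w:\psi\in w\}}$.

Put $\nu(w)=\{Z:\Box\chi_Z\in w\}$. Under the canonical valuation, a subformula holds at $w$ iff it belongs to $w$. Under an arbitrary valuation $V$, a non-iterative formula holds at $w$ iff its instance under $p\mapsto\chi_{V(p)}$ belongs to $w$. So the frame validates $\Gamma$.

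For the algorithm, guess the frame and try all valuations. ∎

A *set structure* consists of a finite nonempty set $X$ of *points* and finitely many relations on the Boolean algebra $\mathcal P(X)$. First-order variables range over $\mathcal P(X)$. Terms are built from the Boolean operations and the constants $\bot=\emptyset$ and $\top=X$. A *theory* is a finite set of universal sentences, with equality allowed. Its *models* are the set structures satisfying it.

Given sets $x_1,\dots,x_m$, the *type* of a point is the vector in $\{0,1\}^m$ recording which $x_i$ contain it. The *one-step problem* for a class of set structures is the following.

> Given a quantifier-free formula $\alpha(x_1,\dots,x_m)$ and an oracle $T\subseteq\{0,1\}^m$, can $\alpha$ be satisfied in a member of the class so that every point has its type in $T$?

Call this problem *$L$-easy* if it is decided in polynomial space with oracles $L$ and $T$, using queries of polynomial length, monotonically in both oracles. By Savitch's theorem, a nondeterministic procedure of this kind suffices.

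A rank-1 formula $\gamma$ can be read as a quantifier-free, equality-free formula about one unary relation $\Box$. A *model of $\gamma$* is a set structure $(X,\mathcal N)$ satisfying its universal closure. A finite frame validates $\gamma$ iff every $(W,\nu(w))$ is a model of $\gamma$. In the one-step problem of $\gamma$, we allow as inputs only conjunctions of literals $\Box x_i$ and $\neg\Box x_i$.

For finite $W\supseteq X$, the *enlargement* of $(X,\mathcal N)$ to $W$ is $(W,\{Z:Z\cap X\in\mathcal N\})$. Enlargements of models of $\gamma$ are models of $\gamma$, because $Z\mapsto Z\cap X$ is a Boolean homomorphism and $\gamma$ is equality-free.

The next lemma is the standard one-step reduction [4, 6].

**Lemma 6.** Let $\gamma$ be a rank-1 formula that has a model.

(a) A rank-1 formula is in $\mathrm{Sat}(\mathbf E+\gamma)$ iff it is satisfiable in a model of $\gamma$.

(b) If the one-step problem of $\gamma$ is $L$-easy, then $\mathrm{Sat}(\mathbf E+\gamma)\preceq L$.

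*Proof.* (a) In one direction, take $(W,\nu(w))$ from Lemma 5. In the other, turn $(X,\mathcal N)$ into a frame by putting $\nu(w)=\mathcal N$ for all $w\in X$.

(b) Let $\Psi$ be a set of subformulas and negated subformulas of the input. If $\Psi$ has no boxes, test it propositionally. Otherwise, let $\Box\psi_1,\dots,\Box\psi_m$ be its outermost boxes. Let $T$ consist of the truth assignments to $\psi_1,\dots,\psi_m$ that are satisfiable in a frame for $\gamma$.

We claim that $\Psi$ is satisfiable iff some truth assignment to its top-level variables and outermost boxes satisfies $\Psi$, and the corresponding literals $\pm\Box x_i$ form a yes-instance with oracle $T$.

For necessity, take $(W,\nu(w))$ in a finite frame. For sufficiency, let $(X,\mathcal N)$ solve the instance. For each $u\in X$, choose a finite frame for $\gamma$ with a valuation and a world realising the type of $u$, and name this world $u$. Take the disjoint union of these frames and add a root with neighbourhoods $\mathcal N$ and the chosen top-level assignment. Enlarge all neighbourhood systems to the new set of worlds. Truth at the old worlds is unchanged, so the root satisfies $\Psi$.

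Answer queries to $T$ recursively. Each call lowers the modal depth, so the total space is polynomial. Monotonicity in $L$ follows by induction. ∎

## 3. Universal theories of prescribed complexity

**Proposition 7.** For every $L\in$ 2NEXPTIME one can construct a theory $\Theta$ such that $L$ reduces to satisfiability of quantifier-free formulas in models of $\Theta$, and the one-step problem of $\Theta$ is $L$-easy.

Replacing $L$ by $\{w10^{p(|w|)}:w\in L\}$, we may assume that $L$ consists of nonempty words and lies in $\mathrm{NTIME}(2^{O(2^n)})$.

### 3.1 The base theory

The base theory has a ternary relation $O$ and binary relations $N_0,N_1$. Its axioms are:

* **(B1)** $O(p,x,y)$ is false if $x=\bot$ or $y=\bot$, and it turns binary unions in $x$, and in $y$, into disjunctions.
* **(B2)** $x\ne\bot\wedge y\neq\bot\wedge x\cap y=\bot\ \to\ O(\top,x,y)\vee O(\top,y,x)$.
* **(B3)** $O(\top,x,y)\wedge O(\top,x',y')\ \to\ O(\top,x,y')\vee O(\top,x',y)$.
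* **(B4)** $N_a(p,q)\wedge\big(O(p,x\cap q,y\cap q)\vee O(p,x\setminus q,y\setminus q)\big)\to O(q,x,y)$, for $a=0,1$.

Axiom (B1) says that there are binary relations $\rho_p$ on $X$ such that $O(p,x,y)$ holds iff $\rho_p$ meets $x\times y$. Write $\prec$ for $\rho_X$. The other axioms are then equivalent to these conditions on points:

* If $u\neq v$, then $u\prec v$ or $v\prec u$.
* If $u\prec v$ and $u'\prec v'$, then $u\prec v'$ or $u'\prec v$.
* If $N_a(p,q)$, $u\,\rho_p\,v$, and $u\in q\Leftrightarrow v\in q$, then $u\,\rho_q\,v$.

A point $u$ is a *loop* if $u\prec u$. The non-loops are strictly linearly ordered by $\prec$, since $u\prec v\prec v'$ implies $u\prec v'$ or $v\prec v$. A base model without loops is called *ordered*.

With $\triangle$ denoting symmetric difference, let $S(x,y)$ be the formula
$$y\setminus x\ne\bot\ \wedge\ \neg O(\top,\,y\setminus x,\,x\triangle y)\ \wedge\ \neg O(\top,\,\top\setminus(x\triangle y),\,y\setminus x).$$
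Pairs satisfying $S$ are called *edges*.

**Lemma 8.** In a base model, the graph $(\mathcal P(X),S)$ is a disjoint union of directed paths. If the model is ordered, it is a single path from $\bot$ to $\top$. Otherwise $\bot$ and $\top$ lie on different paths.

*Proof.* Suppose $S(x,y)$. Since distinct points are comparable, $y\setminus x=\{u\}$ for a non-loop $u$, and $x\setminus y=\{v:v\prec u\}$. Thus $u$ is the least non-loop outside $x$ and the least non-loop in $y$. Hence each of $x,y$ determines the other.

On the non-loops, passing from $x$ to $y$ is binary increment, so there are no cycles. If the model is ordered, every binary increment satisfies $S$.

Finally, $\bot$ has no predecessor. If $\top$ is on the path of $\bot$, then every point is added at some step, and so is not a loop. ∎

For a word $w$ of length $n\geq1$, define an ordered base model $\mathfrak A_w$ on $X=\{0,1\}^n$. Let $p_0=X$, and let $p_i=\{u:u_i=1\}$ for $1\le i\le n$. Put
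$$N_a=\{(p_{i-1},p_i):w_i=a\}.$$
Let $u\,\rho_{p_i}\,v$ mean that $u$ precedes $v$ lexicographically and that they agree in their first $i$ bits. All other $\rho_p$ are empty. The three conditions on points clearly hold.

With $x_0$ standing for $\top$, put
$$\alpha_w=\bigwedge_{i=1}^nN_{w_i}(x_{i-1},x_i)\ \wedge\ \neg O(x_n,\top,\top).$$

Any base model satisfying $\alpha_w$ is ordered, since a loop $u$ would satisfy $u\,\rho_{x_i}\,u$ for all $i$. Moreover, $\alpha_w$ is satisfiable in $\mathfrak A_{w'}$ iff $w=w'$. Indeed, the $N$-atoms force $x_i=p_i$ and make $w$ a prefix of $w'$, and the last conjunct forces equal lengths.

Call a base model *admissible* if it has a loop or is isomorphic to some $\mathfrak A_w$ with $w\in L$. We have shown that
$$w\in L\iff\alpha_w\text{ is satisfiable in an admissible model.}\tag{1}$$

**Lemma 9.** The one-step problem for admissible models is $L$-easy.

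*Proof.* Given a solution of $(\alpha,T)$, call $\bot$, $\top$ and the values of the terms of $\alpha$ *named* sets.

*Models with a loop.* Choose $Y\subseteq X$ of polynomial size containing

* a loop;
* a point distinguishing each two distinct named sets;
* a witnessing pair for each true $O(p,x,y)$ with $p,x,y$ named.

For named $p$, define the relation indexed by $p\cap Y$ to be $\rho_p\cap Y^2$. Let all other such relations be empty. Keep only the $N_a$-pairs of named sets, intersected with $Y$.

The conditions on points still hold, and all atoms of $\alpha$ keep their truth values. The resulting model has a loop and a description of polynomial size. We can guess this description and check it.

*The models $\mathfrak A_w$.* If $n=|w|>m$, two points have the same type. Pass to the subalgebra generated by $x_1,\dots,x_m$, with its atoms as the new points. This preserves the universal axioms, $\alpha$, and the set of types, and it creates a loop. So we need only consider $n\le m$.

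Guess $w$ and check $w\in L$. Traverse $\{0,1\}^n$ lexicographically, guessing the type of each point and checking that it lies in $T$. For $0\le i\le n$ and all $s,s'$ among the terms of $\alpha$ and $p_0,\dots,p_n$, maintain bits recording

* whether $s$ and $s'$ have differed so far;
* whether $s$ contains an earlier point with the same first $i$ bits as the current point;
* whether a pair in $\rho_{p_i}\cap(s\times s')$ has been seen.

These polynomially many bits can be updated at each step. At the end they determine every atom of $\alpha$. ∎

### 3.2 Enforcing admissibility

Regard a base model as a relational structure with universe $B=\mathcal P(X)$ and relations $\subseteq,O,N_0,N_1$. The class of ordered admissible models is in NP. Indeed, the order of the points determines the only possible isomorphism with any $\mathfrak A_w$. We can therefore find $w$ and check the isomorphism in polynomial time. Verifying $w\in L$ takes nondeterministic time $2^{O(2^{|w|})}=|B|^{O(1)}$.

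Fagin's theorem [15] states that every isomorphism-closed NP class of finite structures is defined by an existential second-order sentence. The sentence is computable from a clocked machine. Take such a sentence for our class.

On ordered models we remove existential first-order quantifiers in the usual way, using $S$. Replace a conjunct $\forall\bar z\exists y\,\psi(\bar z,y)$ by the universal closures of
$$P(\bar z,\top),\qquad P(\bar z,\bot)\to\psi(\bar z,\bot),\qquad S(y,y')\wedge P(\bar z,y')\to P(\bar z,y)\vee\psi(\bar z,y'),$$
where $P$ is a new existentially quantified relation. Each new conjunct has fewer existential quantifiers in prenex form, so this process terminates.

Passing to conjunctive normal form gives finitely many clauses
$$\forall\bar z\,\big(G_c(\bar z)\to\lambda_{c,1}\vee\dots\vee\lambda_{c,k_c}\big).\tag{2}$$
Here $G_c$ is a quantifier-free base formula, and the $\lambda_{c,l}$ are literals in auxiliary relations $H$. We may assume that their arguments are among $\bar z$, by moving equations with constants into $G_c$. We may also assume $k_c\ge1$, by splitting an empty disjunction on a fresh atom.

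**An ordered base model is admissible iff some interpretation of the relations $H$ satisfies (2).**

The relations $H$ will not belong to the language of $\Theta$. Identify truth values with $\mathbb F_2$. An edge used as an argument abbreviates its two endpoints. Introduce the following new relations:

* for each $H$, a *share* $H^*(\bar y;\eta)\in\mathbb F_2$;
* for each clause $c$, vectors $\mathbf v_c(\bar z;i,\eta)$ and $\mathbf e_c(\bar z;\varepsilon,j)$ in $\mathbb F_2^{k_c}$, and a $k_c\times k_c$ matrix $\mathbf g_c(\bar z;\varepsilon)$.

Each vector or matrix entry is a separate relation symbol. Here $i,j$ range over $B$, and $\varepsilon,\eta$ over edges.

Fix $c$ and $\bar z$ and omit them from the notation. Let $\mathbf h(\eta)$ list the shares at $\eta$ of the atoms in the literals of $c$. Let $\mathbf b$ mark the negated literals. Let $[j=\bot]$ be $1$ if $j=\bot$ and $0$ otherwise.

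The theory $\Theta$ consists of the base axioms and the following conditions. They are imposed whenever $G_c(\bar z)$ holds and $\varepsilon=(i,i')$ and $\eta=(j,j')$ are edges.

* **(H1)** $\mathbf v(\bot,\eta)=\mathbf h(\eta)+[j=\bot]\,\mathbf b$.
* **(H2)** $\mathbf v(\top,\eta)=[j=\bot]\,(1,\dots,1)$.
* **(H3)** $\mathbf g(\varepsilon)$ is invertible, and $\mathbf e(\varepsilon,\bot)=\mathbf e(\varepsilon,\top)=0$.
* **(H4)** $\mathbf v(i',\eta)=\mathbf g(\varepsilon)\mathbf v(i,\eta)+\mathbf e(\varepsilon,j)+\mathbf e(\varepsilon,j')$.

All dimensions are fixed, so these are finitely many universal sentences.

Let $\{\bot,\top\}\subseteq A\subseteq B$. A *solution on $A$* interprets the new relations on tuples from $A$ so that all instances of (H1)–(H4) with $\bar z,i,i',j,j'$ in $A$ hold.

**Lemma 10 (Hiding).**

(a) A base model with a solution on $B$ is admissible.

(b) In an admissible model, every solution on any such $A$ extends to a solution on $B$.

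*Proof.* In an ordered model, put $V(i)=\sum_\eta\mathbf v(i,\eta)$, summing over all edges. The edges form one path from $\bot$ to $\top$. So if (H3) and (H4) hold for a given $\varepsilon=(i,i')$ and all $\eta$, the $\mathbf e$-terms telescope, and
$$V(i')=\mathbf g(\varepsilon)V(i).\tag{3}$$
Condition (H2) gives $V(\top)\ne0$. By (H1), $V(\bot)$ is the vector of truth values of the literals of $c$ under the interpretation
$$H(\bar y)=\sum_\eta H^*(\bar y;\eta).\tag{4}$$

(a) Models with a loop are admissible by definition. In an ordered model, (3) and $V(\top)\ne0$ give $V(\bot)\neq0$. Hence the relations (4) satisfy (2).

(b) Assume $A\ne B$. Call an edge *old* if both its endpoints are in $A$, and *new* otherwise. By Lemma 8, no path of old edges joins $\bot$ to $\top$. If the model is ordered, there is a new edge.

First extend the shares. If the model has a loop, do so arbitrarily. If it is ordered, choose relations $H$ satisfying (2) and extend the shares so that (4) holds. This is possible because no share on a new edge is prescribed.

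The remaining unknowns for different pairs $(c,\bar z)$ are disjoint. Fix a pair for which $G_c(\bar z)$ holds. The relevant prescribed values are

* $\mathbf v(i,\eta)$ for $i\in A$ and old $\eta$;
* $\mathbf e(\varepsilon,j)$ for old $\varepsilon$ and $j\in A$;
* $\mathbf g(\varepsilon)$ for old $\varepsilon$.

If some entry of $\bar z$ is outside $A$, none of these is prescribed, and we treat every edge as new.

*Step 1.* For old $\varepsilon$ and $j\notin A$, put $\mathbf e(\varepsilon,j)=0$.

*Step 2.* Choose a root in each component of the graph on $B$ formed by the old edges, making $\bot$ and $\top$ roots. Define $\mathbf v(\bot,\cdot)$ and $\mathbf v(\top,\cdot)$ by (H1) and (H2). This agrees with the prescribed values.

For every other root $i$, extend $\mathbf v(i,\cdot)$ to all edges. In the ordered case, use a new edge to make $V(i)\neq0$.

*Step 3.* Each component is a path. For each new $\eta$, propagate $\mathbf v(\cdot,\eta)$ from the root along the component by (H4). This works in both directions, because the prescribed matrices are invertible.

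Now $\mathbf v$ is defined everywhere, and (H4) holds for every old $\varepsilon$ and every $\eta$. In the ordered case, $V$ is nonzero at every root, so by (3) it is nonzero everywhere.

*Step 4.* Let $\varepsilon=(i,i')$ be new. Choose an invertible $\mathbf g(\varepsilon)$. In the ordered case, choose it to map the nonzero vector $V(i)$ to the nonzero vector $V(i')$. It remains to solve
$$\mathbf e(\varepsilon,j)+\mathbf e(\varepsilon,j')=\mathbf v(i',\eta)+\mathbf g(\varepsilon)\mathbf v(i,\eta)\qquad\text{for all edges }\eta=(j,j'),$$
with $\mathbf e(\varepsilon,\cdot)$ vanishing at $\bot$ and $\top$.

Solve these equations along each path of $(B,S)$. There is no obstruction if $\bot$ and $\top$ lie on different paths. Otherwise the model is ordered, and the only requirement is that the right-hand sides sum to zero. Their sum is $V(i')+\mathbf g(\varepsilon)V(i)=0$.

Any values still unassigned occur in no constraint and can be chosen arbitrarily. ∎

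*Proof of Proposition 7.* In an admissible model, $\{\bot,\top\}$ contains no edge, so every interpretation on this set is a solution. By Lemma 10, the admissible models are exactly the base reducts of models of $\Theta$. Thus (1) gives the reduction.

Now consider an instance $(\alpha,T)$. List $\bot$, $\top$ and the terms of $\alpha$. Guess the truth values of equality, of every relation symbol, and of $S$ and each $G_c$, on all tuples from this list. This takes polynomially many bits.

Check that the guesses respect the guessed equalities, satisfy $\alpha$, and satisfy the instances of (H1)–(H4) on the list. Let $\beta$ be the conjunction of all guessed facts in the base language. Apply Lemma 9 to $(\beta,T)$.

A model of $\Theta$ that solves the instance supplies a successful guess. Conversely, suppose an admissible model solves $(\beta,T)$. The other guesses define a solution on the set of values of the listed terms. By Lemma 10(b), this extends to a model of $\Theta$, which solves $(\alpha,T)$. ∎

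## 4. Simulation by one monotone box

**Proposition 11.** From any theory $\Theta$ one can compute a rank-1 formula $\gamma$ that has a model, includes monotonicity as a conjunct, and has the following properties.

(a) Quantifier-free satisfiability in models of $\Theta$ reduces to satisfiability of rank-1 formulas in models of $\gamma$.

(b) If the one-step problem of $\Theta$ is $L$-easy, then so is that of $\gamma$.

Let the relations of $\Theta$ be $R_1,\dots,R_h$. We may assume that they all have the same arity $r\ge1$, by adding dummy arguments and axioms saying that these are irrelevant.

### 4.1 Coding tuples by single sets

A *cover* of a model of $\Theta$ with point set $X$ is a finite set $D$, partitioned into cells $D_1,\dots,D_r,D'_1,\dots,D'_r$, with a map $\pi:D\to X$ that is surjective on each cell. The *code* of a tuple $\bar x\in\mathcal P(X)^r$ is
$$\langle\bar x\rangle=\bigcup_{j=1}^r\big((D_j\cap\pi^{-1}x_j)\cup(D'_j\setminus\pi^{-1}x_j)\big).$$
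It is *diagonal* if $x_1=\dots=x_r$.

If $\langle\bar x\rangle\subseteq\langle\bar y\rangle$, then $\bar x=\bar y$, so the codes form an antichain. Both the codes and the diagonal codes are closed under complement in $D$. For $z\subseteq D$ we have the following *code tests*.

* $z$ is contained in a code iff $\pi(z\cap D_j)\cap\pi(z\cap D'_j)=\emptyset$ for all $j$.
* $z$ is contained in a diagonal code iff $\pi(z\cap D_i)\cap\pi(z\cap D'_j)=\emptyset$ for all $i,j$. This is also equivalent to being disjoint from a diagonal code.
* $z$ contains a code, or a diagonal code, iff $D\setminus z$ is contained in one.
* $z$ is a code, or a diagonal code, iff it contains one and is contained in one. It then codes the tuple $(\pi(z\cap D_j))_j$.

Upward closed families $\mathcal F_0,\dots,\mathcal F_h\subseteq\mathcal P(D)$ *represent* the model if they satisfy these conditions.

* **(C0)** Both $z$ and $D\setminus z$ belong to $\mathcal F_0$ iff $z$ is a diagonal code.
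* **(C1)** For $l\geq1$, we have $\langle\bar x\rangle\in\mathcal F_l$ iff $R_l(\bar x)$. Every proper superset of a code belongs to $\mathcal F_l$, and no proper subset of a code does.

**Lemma 12.** Fix a cover and an index $l$. Declare some subsets of $D$ positive and some negative. There is an upward closed family $\mathcal F_l$ that satisfies its condition, contains the positive sets and omits the negative sets iff no positive set is contained in a negative set and the following holds.

* For $l=0$: no negative set contains a diagonal code, and each positive set that is disjoint from a positive set or from a diagonal code is itself a diagonal code.
* For $l\ge1$: no positive set is a proper subset of a code, no negative set is a proper superset of a code, and the declarations on codes agree with $R_l$.

*Proof.* Necessity follows from upward closure. For $l=0$, note that if $z\in\mathcal F_0$ is disjoint from a member of $\mathcal F_0$, then $D\setminus z\in\mathcal F_0$.

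For sufficiency with $l=0$, take the upward closure of the positive sets and the diagonal codes. It omits the negative sets. Suppose that $z$ and $D\setminus z$ contain generators $g$ and $g'$. These are disjoint, so both are diagonal codes. Since $g\subseteq z\subseteq D\setminus g'$, the antichain property gives $z=g$.

For $l\geq1$, take the upward closure of the positive sets, the codes of tuples in $R_l$, and the proper supersets of codes. By the hypotheses and the antichain property, no generator is contained in a negative set, in a proper subset of a code, or in the code of a tuple outside $R_l$. ∎

Making no declarations shows that representing families exist for every cover.

### 4.2 Combining the families

Axioms cannot use constants to name the cells. We therefore make the cells recognisable from the box itself.

For odd $t\geq15$, let $Q$ be the set of maximal independent sets of the cycle on $\mathbb Z_t$. These are the subsets whose cyclic gaps are all $2$ or $3$. The dihedral group acts on $Q$, and every orbit covers $\mathbb Z_t$.

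The number of gaps equal to $3$ is an orbit invariant, and it can be any odd number at most $t/3$. So the number of orbits grows without bound. The set with gap sequence $3,3,2,3,2,\dots,2$ has trivial stabiliser, because its three gaps of size $3$ are separated by runs of three different lengths.

Fix $t$ large enough to choose, using pairwise different orbits:

* two whole orbits $Q_0$ and $Q_1$;
* elements $f_0,\dots,f_h\in Q$, where $f_0$ has trivial stabiliser;
* $2r$ further elements, which will index the *data cells*.

Let a finite set $Y$ be partitioned into nonempty cells $Y_I$, for $I\in Q$. Let $D$ be the union of the data cells, and put
$$K_v=\bigcup_{I\ni v}Y_I\quad(v\in\mathbb Z_t),\qquad c_l=Y_{f_l}\cup\bigcup_{I\in Q_0}Y_I\quad(0\le l\le h).$$

Suppose that $D$, with its data cells, is a cover of a model of $\Theta$, represented by $\mathcal F_0,\dots,\mathcal F_h$. Let $\mathcal N$ be the upward closure of the *generators*
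$$K_v\quad(v\in\mathbb Z_t)\qquad\text{and}\qquad c_l\cup z\quad(z\in\mathcal F_l).$$
We call $(Y,\mathcal N)$ a *host*.

In any set structure with a box, a *key* is a tuple $k=(k_v)_{v\in\mathbb Z_t}$ such that $\Box k_v$ and $k_v\cap k_{v+1}=\emptyset$ for all $v$. Put
$$Y_I(k)=\bigcap_{v\in I}k_v\setminus\bigcup_{v\notin I}k_v,$$
and define the terms $D(k)$ and $c_l(k)$ from these as above. Define the formulas
$$F_l^k(x):=\Box\big(c_l(k)\cup(x\cap D(k))\big),\qquad \mathrm{Null}^k(x):=\bigwedge_v\Box(k_v\setminus x).$$
A key is *proper* if $F_0^k(\top)$ holds.

**Lemma 13.** In a host, the keys are exactly the dihedral rearrangements of $K=(K_v)$, and $K$ is the only proper key. Moreover, $F_l^K(x)$ holds iff $x\cap D\in\mathcal F_l$, and $\mathrm{Null}^K(x)$ holds iff $x=\emptyset$.

*Proof.* We use three facts.

1. $K_u\cap K_v=\emptyset$ iff $u$ and $v$ are adjacent. Also $K_v=Y\setminus(K_{v-1}\cup K_{v+1})$, by maximality of the independent sets.
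2. Every $c_l$ meets every generator, by the choice of $Q_0$.
3. Every $K_v$ contains a cell indexed by a member of $Q_1$.

Let $k$ be a key. Each $k_v$ contains a generator that is disjoint from a generator inside $k_{v+1}$. By fact 2, it is some $K_{\sigma(v)}$. By fact 1, $\sigma$ is an endomorphism of the odd cycle, and hence an automorphism. Then
$$K_{\sigma(v)}\subseteq k_v\subseteq Y\setminus(K_{\sigma(v-1)}\cup K_{\sigma(v+1)})=K_{\sigma(v)}.$$
Conversely, every dihedral rearrangement of $K$ is a key.

For $z\subseteq D$, the set $c_l\cup z$ contains no $K_v$, by fact 3, and no $c_{l'}$ with $l'\ne l$. This proves the claim about $F_l^K$. Since $D\in\mathcal F_0$, the key $K$ is proper.

A nontrivial rearrangement $k$ permutes the cells within their orbits and moves $f_0$. Hence $c_0(k)\cup D(k)$ contains no $Y_{f_l}$ and no cell from $Q_1$. It therefore contains no generator, and $k$ is not proper.

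Finally, $K_v$ contains no generator other than itself. Indeed, each $c_l$ meets $K_{v+1}$, and $K_u\subseteq K_v$ makes $u$ adjacent to both $v-1$ and $v+1$. So $\mathrm{Null}^K(x)$ says that $x$ misses every $K_v$. These sets cover $Y$. ∎

### 4.3 The axiom

In an upward closed structure with a key $k$, the statement "this is a host with $K=k$" is expressed by a universal formula $\mathrm{Host}(k)$ with equality. We now describe it, with all cells given by their terms in $k$.

Put $D'=\bigcup_jD'_j$. Call $x$ *uniform* if
$$x\subseteq D\ \wedge\ F^k_0(x\triangle D')\ \wedge\ F^k_0\big(D\setminus(x\triangle D')\big).$$
Let $\mathrm{code}(\bar x)$ be the term $\bigcup_j\big((D_j\cap x_j)\cup(D'_j\setminus x_j)\big)$. The formula $\mathrm{Host}(k)$ says:

1. The sets $Y_I(k)$, for $I\in Q$, are nonempty and cover $\top$.
2. $\Box x$ holds iff $k_v\subseteq x$ for some $v$, or $c_l\subseteq x$ and $F_l^k(x)$ for some $l$.
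3. The uniform sets form a Boolean subalgebra of $\mathcal P(D)$, and each nonempty uniform set meets every data cell.
4. For uniform $x_1,\dots,x_r$ and $l\geq1$, proper supersets of $\mathrm{code}(\bar x)$ within $D$ satisfy $F^k_l$, and proper subsets do not.
5. The algebra of uniform sets satisfies $\Theta$, when $R_l(\bar x)$ is read as $F_l^k(\mathrm{code}(\bar x))$.

A host satisfies these conditions with $k=K$, since its uniform sets are exactly the preimages under $\pi$. Conversely, suppose the conditions hold. Let $X$ be the set of atoms of the uniform algebra, let $\pi$ send each point of $D$ to its atom, and put $\mathcal F_l=\{z\subseteq D:F_l^k(z)\}$. This exhibits the structure as a host.

Take variables $y_v$, and let $k_v$ be the term $y_v\setminus y_{v+1}$. The values of these terms are exactly the tuples whose consecutive entries are disjoint. So "$k$ is a key" is now the equality-free formula $\bigwedge_v\Box k_v$.

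Let $\gamma$ be the conjunction of the following rank-1 formulas.

* **(A1)** $\Box(x\cap x')\to\Box x$.
* **(A2)** If $k$ is a key, then one of its $2t$ dihedral rearrangements is proper.
* **(A3)** If $k$ is a proper key, then
$$\mathrm{Null}^k(x\cup x')\leftrightarrow\mathrm{Null}^k(x)\wedge\mathrm{Null}^k(x')\qquad\text{and}\qquad\mathrm{Null}^k(x\triangle x')\to(\Box x\leftrightarrow\Box x').$$
* **(A4)** If $k$ is a proper key, then the quantifier-free matrix of $\mathrm{Host}(k)$ holds with each equation $s=s'$ replaced by $\mathrm{Null}^k(s\triangle s')$.

**Lemma 14.** The models of $\gamma$ are exactly the upward closed structures without a key and the enlargements of hosts.

*Proof.* Upward closed structures without a key satisfy (A2)–(A4) vacuously. Hosts satisfy $\gamma$ by Lemma 13, and hence so do their enlargements.

Conversely, let a model $(W,\mathcal N)$ have a key. By (A2), it has a proper key $k$. The sets satisfying $\mathrm{Null}^k$ include $\emptyset$ and, by (A3), form an ideal. They are therefore the subsets of $W\setminus Y$ for some $Y$.

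By (A3), membership of $Z$ in $\mathcal N$ depends only on $Z\cap Y$. Also, $\mathrm{Null}^k(s\triangle s')$ means $s\cap Y=s'\cap Y$. So (A4) says that $(Y,\mathcal N\cap\mathcal P(Y))$ is a host, and $(W,\mathcal N)$ is its enlargement. ∎

### 4.4 Proof of Proposition 11

The empty family on a single point is a model of $\gamma$.

(a) Given $\alpha(\bar x)$, assert that $k$ is a proper key, that each $x_i$ is uniform, and that $\alpha$ holds in the uniform algebra. Replace equations as in (A4). The result is a rank-1 formula of polynomial size. Every model of $\Theta$ has a host, by Lemma 12. Lemmas 13 and 14 now show that this translation is a reduction.

(b) Consider a conjunction of literals $\pm\Box x_i$, for $1\le i\le m$, and an oracle $T$. We test both cases of Lemma 14.

*Structures without a key.* Given a solution, keep one point from each nonempty $x_i\cap x_j$ and each nonempty $x_i\setminus x_j$, and keep at least one point overall. On the kept points, take the upward closure of the restrictions of those $x_i$ that satisfy $\Box x_i$.

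The literals remain true. A key in the new structure would yield a cyclic sequence of $t$ such $x_i$ with consecutive restrictions disjoint. The original sets would then be consecutively disjoint too, giving a key in the original structure.

So we can guess a solution of polynomial size. Since $t$ is fixed, we can check the absence of a key by trying all $t$-tuples of generators.

*Enlargements of hosts.* Deleting the added points affects no literal, so it suffices to consider hosts. In a host, the truth of $\Box x_i$ depends only on which cells $x_i$ contains and on which $\mathcal F_l$ contain $x_i\cap D$.

In each non-data cell, at most $m+1$ points suffice to preserve which $x_i$ contain the cell. Guess these points and their types, and check the types against $T$. For each $i$ and $l$, guess whether $x_i\cap D\in\mathcal F_l$.

Let $\Sigma$ be the list of terms $C\cap\pm x_i\cap\pm x_j$, where $C$ is a data cell, $\pm$ allows complementation, and $i=j$ is permitted. Introduce a variable $u_s$ for each $s\in\Sigma$, intended to denote $\pi(s)$.

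Whether $x_i$ contains a data cell can be expressed by equations in the $u_s$. So can inclusion and disjointness between the sets $x_i\cap D$. By the code tests, we can therefore write a quantifier-free formula $\beta$ of polynomial size, in the language of $\Theta$, saying that

* the guessed memberships satisfy the conditions of Lemma 12 for every $l$;
* the resulting truth values of the $\Box x_i$ satisfy the input.

A *fibre* is a finite set of points, each labelled by a data cell and by a type in $T$, in which every data cell occurs. Its *profile* is the vector in $\{0,1\}^\Sigma$ recording which terms of $\Sigma$ it meets. Let $T'$ be the set of profiles of fibres.

Keeping one point for each term that is met preserves both the profile and the occurrence of every data cell. Thus membership in $T'$ is decidable in polynomial space, monotonically in $T$.

Run the one-step algorithm for $\Theta$ on $(\beta,T')$. A host solving the original instance supplies a successful guess, with $u_s=\pi(s)$.

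Conversely, suppose a model on $X$ solves $(\beta,T')$. For each point of $X$, choose a fibre whose profile is the type of that point. The disjoint union of these fibres is a cover $D$, and $\pi(s)=u_s$ for every $s\in\Sigma$. Lemma 12 supplies representing families with the guessed memberships. Adding the guessed non-data cells gives a host that solves the original instance. ∎

## 5. The main theorem and its consequences

*Proof of Theorem 1.* Take $\Theta$ from Proposition 7 and $\gamma$ from Proposition 11. Since $\gamma$ includes monotonicity, $\mathbf M+\gamma=\mathbf E+\gamma$. The two claims follow from parts (a) and (b) of Lemma 6. Every construction used is effective. ∎

*Proof of Corollary 2.* Apply Theorem 1 to a language $L$ complete for the class. It remains to see that $A\preceq L$ places $A$ in the same class. On a given input, only exponentially many queries are possible, and the oracle machine runs in exponential time.

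* For the deterministic classes, answer the queries directly.
* For the nondeterministic classes, guess a set of queries, verify that its members lie in $L$, and run the machine with this set as its oracle. This is correct by monotonicity.
* For coNEXPTIME, argue dually, guessing and verifying non-members. ∎

*Proof of Theorem 3.* The property says that there is a clocked polynomial-space machine that agrees with $\mathrm{Sat}(\mathbf M+\gamma)$ on all inputs. By the uniform decidability in Lemma 5, this is a $\Sigma^0_2$ statement.

For hardness, we give a computable reduction from the $\Sigma^0_2$-complete problem of whether the $e$-th recursively enumerable set $W_e$ is finite. Enumerate $W_e$ without repetitions, producing at most one element per step. Let $M_1,M_2,\dots$ be a standard list of deterministic machines in which each occurs infinitely often.

Put $w\in L_e$ iff, for some $k$, the $k$-th element of $W_e$ appears at step $|w|$ and $M_k$ does not accept $w$ within $2^{2^{|w|}}$ steps. A machine for $L_e$ and a doubly exponential time bound are computable from $e$.

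If $W_e$ is finite, then $L_e$ is finite. If $W_e$ is infinite, then $L_e$ differs from the language of every exponential-time machine, so $L_e\notin$ PSPACE. By Theorem 1, the logic constructed for $L_e$ has its satisfiability problem in PSPACE iff $W_e$ is finite. ∎

## 6. Agglomeration and agency

We prove Theorem 4 by adapting Ladner's encoding of quantified Boolean formulas [2]. We need a substitute for the diamond that works without monotonicity and does not duplicate nested subformulas. For fresh variables $q,\ell_1,\dots,\ell_n$, put
$$[i]\psi:=\Box(\ell_i\wedge q\to\psi),\qquad\langle i\rangle\chi:=\Box(\ell_i\to\chi)\wedge\neg\Box(\ell_i\to\chi\wedge\neg q).$$

**Lemma 15.** Suppose that $\nu(w)$ is closed under binary intersections and that $w\models\langle i\rangle\chi\wedge\bigwedge_j[i]\psi_j$. Then some world satisfies $\chi\wedge\bigwedge_j\psi_j$.

*Proof.* Otherwise the formulas
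$$(\ell_i\to\chi)\wedge\bigwedge_j(\ell_i\wedge q\to\psi_j)\qquad\text{and}\qquad\ell_i\to\chi\wedge\neg q$$
define the same set. The first defines a member of $\nu(w)$, and the second does not. ∎

Let $\Phi=\mathsf Q_1p_1\cdots\mathsf Q_np_n\,\theta$ be a closed quantified Boolean formula. Let $\circ_i$ be $\wedge$ if $\mathsf Q_i=\forall$, and $\vee$ otherwise. Put $\varphi_n=\theta$ and
$$\varphi_{i-1}=\big(\langle i\rangle p_i\circ_i\langle i\rangle\neg p_i\big)\wedge[i]\varphi_i\wedge\bigwedge_{j<i}\big((p_j\to[i]p_j)\wedge(\neg p_j\to[i]\neg p_j)\big).$$
Since $\varphi_i$ occurs only once in $\varphi_{i-1}$, the formula $\varphi_0$ has polynomial size.

**If $\varphi_0$ is $\mathbf{EC}$-consistent, then $\Phi$ is true.** By Lemma 5, $\varphi_0$ is satisfiable in a frame whose neighbourhood systems are closed under binary intersections.

We show by downward induction that if $w\models\varphi_i$, then $\mathsf Q_{i+1}p_{i+1}\cdots\mathsf Q_np_n\,\theta$ is true under the values of $p_1,\dots,p_i$ at $w$. This is clear for $i=n$. If $w\models\varphi_{i-1}$, Lemma 15 gives worlds that satisfy $\varphi_i$ and agree with $w$ on $p_1,\dots,p_{i-1}$. It does so for both values of $p_i$ if $\mathsf Q_i=\forall$, and for at least one value otherwise. This proves the inductive step.

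**If $\Phi$ is true, then $\varphi_0$ is $\mathbf{ECNT45}$-consistent.** Let $\mathcal T\subseteq\{0,1\}^{\le n}$ be the tree of a winning strategy, and put $W=\mathcal T\times\{0,1\}$. At the world $(s,b)$:

* $q$ holds iff $b=1$;
* $\ell_i$ holds iff $|s|=i$;
* $p_j$ holds iff $j\le|s|$ and $s_j=1$.

Call $\{s\}\times\{0,1\}$ the *block* of $s$. Let $\nu(s,b)$ consist of the sets $Z$ that contain the block of $s$ and satisfy
$$(s',0)\in Z\ \Longrightarrow\ (s',1)\in Z\qquad\text{for every child }s'\text{ of }s.$$

This family is closed under intersections, and all its members contain $(s,b)$. It contains every union of blocks that includes the block of $s$. Since $\nu$ is constant on blocks, the extensions of $\Box p$ and $\neg\Box p$ are always unions of blocks. Hence the frame validates $\mathbf{ECNT45}$.

Let $|s|=i-1$. If $\psi$ holds at $(s',1)$ for every child $s'$ of $s$, then $[i]\psi$ holds at $(s,b)$.

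Suppose that $\chi\in\{p_i,\neg p_i\}$ holds on the block of some child $s'$. The extension of $\ell_i\to\chi$ is a union of blocks including that of $s$. The extension of $\ell_i\to\chi\wedge\neg q$ contains $(s',0)$ but not $(s',1)$. So $\langle i\rangle\chi$ holds at $(s,b)$.

By downward induction, $\varphi_{|s|}$ holds at every $(s,b)$. In particular, $\varphi_0$ holds at the root. This proves hardness for every logic between $\mathbf{EC}$ and $\mathbf{ECNT45}$.

**Elgesem's logic.** Its models [10, 6] assign to each world $w$ a map $f_w:\mathcal P(W)\to\mathcal P(W)$ such that
$$f_w(W)=\emptyset,\qquad f_w(A)\cap f_w(B)\subseteq f_w(A\cap B),\qquad f_w(A)\subseteq A.$$
The formula $E\psi$ holds at $w$ iff $w\in f_w(A)$, where $A$ is the extension of $\psi$. We do not need the capability operator.

Take a fresh variable $a$, and obtain $\varphi_0'$ from $\varphi_0$ by recursively replacing $\Box\psi$ with $E(a\wedge\psi)$.

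Suppose that $\varphi_0'$ has a model, in which $a$ has extension $A$. The families $\nu(w)=\{Z:w\in f_w(A\cap Z)\}$ are closed under binary intersections and give a neighbourhood model of $\varphi_0$. So $\Phi$ is true.

Conversely, suppose that $\Phi$ is true. Add one world $\omega$ to the tree model above, and make $a$ false exactly at $\omega$. Put $f_w(A)=A$ if $w\ne\omega$ and $A\in\nu(w)$, and put $f_w(A)=\emptyset$ otherwise. No member of $\nu(w)$ contains $\omega$, so the first condition on $f_w$ holds. The second follows from closure under intersections, and the third is immediate. At the old worlds, $E(a\wedge\psi)$ behaves exactly as $\Box\psi$ did. So $\varphi_0'$ is satisfiable.

Elgesem's logic is therefore PSPACE-hard. It is in PSPACE by [6, §4]. This completes the proof of Theorem 4. ∎

## 7. Scope

Theorem 1 determines complexity up to polynomial space. It does not say which complexities strictly between NP and PSPACE occur for finitely axiomatised non-iterative logics. Its axioms are also large, and it would be interesting to know how few variables an axiom needs to take a logic outside PSPACE.
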